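# The hierarchy of compactifiable classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartoš, Bobok, van Mill, Pyrih and Vejnar proved the implications strongly compactifiable ⇒ compactifiable ⇒ strongly Polishable ⇒ Polishable, and asked which of them can be reversed. We give a complete answer. For classes of compacta the last implication is an equivalence. The other two are strict already for classes of one-dimensional continua, while all four properties coincide for classes of zero-dimensional compacta. We also study Minc's problem on spirals. Outside a narrow class of tree-like continua of symmetric span zero, the spirals over a continuum form a strongly compactifiable class if and only if the continuum is arc-like or nearly solenoidal.

*Classification:* 54H05, 54B20, 54E45, 54F15.

*Keywords:* Compactifiable class, Polishable class, hyperspace, solenoid, spiral, arc-like continuum.

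## 1 Introduction

A class $\mathcal C$ of spaces is *compactifiable* (resp. *Polishable*) if its members are, up to homeomorphism, exactly the fibers of one continuous map between metrizable compacta (resp. Polish spaces). It is *strongly* so if the map can be taken closed and open. These notions come from [1], where it is proved that
$$\text{strongly compactifiable}\implies\text{compactifiable}\implies\text{strongly Polishable}\implies\text{Polishable}.$$
The three converses were left open [1, Question 3.24]. The strong properties say that a class of compacta can be realized by a closed, resp. analytic, subset of the hyperspace of the Hilbert cube. Bartoš [2] showed that $F_\sigma$ subsets realize no more classes than closed ones.

The notions were motivated by a question of Minc [10]: is the class of all *spirals* over a given continuum $X$, i.e. of all metrizable compactifications of a ray with remainder $X$, compactifiable? Minc also asked about continuous decompositions, which correspond to strong compactifiability, and about representing every spiral exactly once. Vejnar [12] proved that the latter is impossible when $X$ is an arc.

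In Section 2 we observe that the third implication reverses for classes of compacta, but not for classes of Polish spaces.

In Section 3 we show that the first two implications are strict (Theorem 3.3). The class of all solenoids is strongly Polishable but not compactifiable. After adding one spiral it becomes compactifiable but not strongly compactifiable. We also strengthen [1, Corollary 5.8] on $\mathcal P$-like spaces to strong compactifiability.

In Section 4 we prove that these examples have the least possible dimension: every Polishable class of zero-dimensional compacta is strongly compactifiable (Theorem 4.2). Previously, compactifiability was known for such strongly Polishable classes when they contain the Cantor space [1, Example 4.28].

In Sections 5 and 6 we determine when the spirals over $X$ form a strongly compactifiable class (Theorem 6.7). The theorem covers, among others, all decomposable continua and all continua that are not tree-like. In particular, Minc's question has a positive answer for all arc-like continua and all solenoids. We also answer it negatively for every hereditarily indecomposable continuum other than the pseudo-arc.

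Two cases concerning spirals are not settled here. One is the exceptional class of Definition 6.5. The other is plain compactifiability when $X$ has a proper subcontinuum that is not arc-like, for which we obtain only a necessary condition.

## 2 Polishable classes

In this section we fix the notation and deal with the third implication.

Compacta are metrizable and maps are continuous. For standard facts about continua see [11]. The Hilbert cube $Q=[0,1]^\omega$ has the metric $d(x,y)=\sum_i2^{-i-1}|x_i-y_i|$, whose balls are convex. We write $N_r(K)$ for the open $r$-neighborhood of $K$, and $\mathcal K(Q)$ for the hyperspace with the Hausdorff metric $d_H$. Maps from a compactum to $Q$ can be uniformly approximated by embeddings.

The circle is $\mathbb T=\mathbb R/\mathbb Z$ with the distance $\|x-y\|$. The homotopy classes $[f]$ of maps $f\colon X\to\mathbb T$ form the torsion-free group $H^1(X)$. The class $[f]$ is divisible by $l$ if and only if $f$ has an $l$-th *root*, i.e. a map $f'$ with $f=lf'$. If $f$ has a root, or is inessential, on a compact set, then the same holds on a neighborhood of that set.

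Two classes are *equivalent* if they have the same members up to homeomorphism. We use the following results of [1].

- A nonempty class is compactifiable (resp. Polishable) if and only if it is equivalent to the family of sections of a closed subset of $Q\times2^\omega$ (resp. a $G_\delta$ subset of $Q\times\omega^\omega$) [1, Theorems 2.10, 2.11].
- A class of compacta is strongly compactifiable (resp. strongly Polishable) if and only if it is equivalent to a closed (resp. analytic) subset of $\mathcal K(Q)$ [1, Theorems 3.13, 3.14]. The family of all copies of its members in $Q$ is then analytic [1, Theorem 4.26].
- All four properties are preserved by countable unions and by adding or removing the empty space [1, Propositions 4.1, 4.5].

**Proposition 2.1.** Every Polishable class of compacta is strongly Polishable.

*Proof.* Represent the class by the sections $F^b$ of a $G_\delta$ set $F\subseteq Q\times\omega^\omega$. They are compact, so the assignment $b\mapsto F^b\in\mathcal K(Q)$ is Borel [8, Theorem 28.8]. (This is also used in the proof of [1, Proposition 4.32].) Its range is therefore analytic. ∎

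**Observation 2.2.** The class of all Polish spaces is Polishable but not strongly Polishable.

*Proof.* A universal $G_\delta$ set witnesses Polishability. The rest is the argument of Vaĭnšteĭn's lemma. Let $q\colon A\to B$ be a closed and open map of Polish spaces, and let $b\in B$ be non-isolated. Suppose that $(a_n)$ is a sequence in $q^{-1}(b)$ without a cluster point. By openness there are points $a_n'$ with $d(a_n,a_n')\to0$ and $b\ne q(a_n')\to b$. They form a closed set with non-closed image, a contradiction. Hence only countably many fibers of $q$ are non-compact. ∎

## 3 Compactifiability and solenoids

We first construct compact families of inverse limits. Then we give an obstruction to compactifiability and use it to separate the remaining properties. A space is *$\mathcal P$-like* if it is the limit of an inverse sequence of members of $\mathcal P$ with surjective bonding maps.

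**Proposition 3.1.** For every countable family $\mathcal P$ of compacta, the class of all $\mathcal P$-like spaces is strongly compactifiable.

*Proof.* By [1, Proposition 5.6], countably many surjections suffice as bonding maps. List them as $(u_n)$, each infinitely often, and embed the members of $\mathcal P$ in $Q$.

Fix $P_0\in\mathcal P$. For $c\in2^\omega$ define $f_n\colon P_{n+1}\to P_n$ recursively: it is $u_n$ if $c(n)=1$ and the codomain of $u_n$ is $P_n$, and it is the identity otherwise. Let $L_c\subseteq Q^\omega$ be the limit. By surjectivity, the projection of $L_c$ to the first $n+1$ coordinates depends only on $c|n$. So $c\mapsto L_c$ is continuous. It remains to take the countable union over $P_0$. ∎

For $\mathcal P=\{\mathbb T\}$ this answers [1, Question 5.11]. The next lemma refines the usual category proof that $\omega^\omega$ is not $\sigma$-compact.

**Lemma 3.2.** Let $\mathcal C$ be compactifiable and let $\varepsilon>0$. For every $\alpha\in\omega^\omega$ let $f_\alpha\colon Z_\alpha\to Q$ be a map, where $\emptyset\neq Z_\alpha\in\mathcal C$. Then there are $k\in\omega$, points $\alpha_j\in\omega^\omega$, embeddings $h_j\colon Z_{\alpha_j}\to Q$, a map $g\colon Q\to Q$, and a copy $Y\subseteq Q$ of a member of $\mathcal C$ such that

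1. $\alpha_j|k$ does not depend on $j$, and $\alpha_j(k)\to\infty$;
2. $d(gh_j,f_{\alpha_j})<\varepsilon$ and $g[Y]\subseteq N_\varepsilon(\operatorname{rng}f_{\alpha_j})$;
3. the sets $\operatorname{rng}h_j$ converge to a subset of $Y$.

If $\mathcal C$ is strongly compactifiable, we may require that $\operatorname{rng}h_j\to Y$.

*Proof.* Let $q\colon A\to B$ be a witnessing map with $A\subseteq Q$. Choose homeomorphisms $h_\alpha\colon Z_\alpha\to q^{-1}(b_\alpha)$. Since $f_\alpha h_\alpha^{-1}$ extends over $Q$, a fixed countable dense set of maps $Q\to Q$ contains some $g_\alpha$ with $d(g_\alpha h_\alpha,f_\alpha)<\varepsilon$. Since $q$ is closed, a fixed countable base of $B$ contains some $V_\alpha\ni b_\alpha$ with $g_\alpha[q^{-1}[\overline{V_\alpha}]]\subseteq N_\varepsilon(\operatorname{rng}f_\alpha)$.

By the Baire theorem, $(g_\alpha,V_\alpha)$ has a constant value $(g,V)$ on a set dense in some cylinder $[s]$. Put $k=|s|$ and choose $\alpha_j\in[s^\frown j]$ in that set. After passing to a subsequence, the fibers converge and $b_{\alpha_j}\to b\in\overline V$. Put $Y=q^{-1}(b)$. If $q$ is open, the fibers converge to $Y$. ∎

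A *solenoid* is the limit of an inverse sequence of circles whose bonding maps are multiplications by primes $m_0,m_1,\dots$; so the circle itself is not counted. Its group $H^1$ is the subgroup of $\mathbb Q$ generated by the numbers $1/(m_0\cdots m_n)$, with the first projection corresponding to $1$. Let $\mathcal S$ be the class of all solenoids, and let
$$W=(\mathbb T\times\{0\})\cup\{(t+\mathbb Z,\ 1/(1+t)):t\ge0\}.$$

**Theorem 3.3.**

1. $\mathcal S$ is strongly Polishable but not compactifiable.
2. $\mathcal S\cup\{W\}$ is compactifiable but not strongly compactifiable.

*Proof.* Carry out the construction from Proposition 3.1 with the multiplications by primes. Then $L_c$ is a circle for the countably many eventually zero sequences $c_i$, and the other spaces $L_c$ run through all solenoids. So $\mathcal S$ is equivalent to an analytic family. Let $W_i\subseteq L_{c_i}\times[0,2^{-i}]$ be a copy of $W$ containing $L_{c_i}\times\{0\}$. The set
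$$\{(x,0,c):x\in L_c\}\cup\bigcup_i(W_i\times\{c_i\})$$
is compact, and its sections over $2^\omega$ witness that $\mathcal S\cup\{W\}$ is compactifiable.

For the negative statements, let $Z_\alpha$ be the solenoid in which $m_n$ is the prime with index $\alpha(0)+\dots+\alpha(n)$. Let $f_\alpha\colon Z_\alpha\to\mathbb T\subseteq Q$ be its first projection. Suppose that one of the statements fails, and apply Lemma 3.2 with a small $\varepsilon$. Composing $g$ with a neighborhood retraction onto $\mathbb T$ gives a map $G$ from a neighborhood of $Y$ to $\mathbb T$ with $\|Gh_j-f_{\alpha_j}\|<1/4$.

Suppose that $[G|Y]$ is divisible by $l$. Then $G$ has an $l$-th root near $Y$, so $[f_{\alpha_j}]$ is divisible by $l$ for large $j$. For large $j$ all the primes $m_n$ with $n\ge k$ exceed $l$, so $l$ divides the fixed number $m_0\cdots m_{k-1}$. Thus $[G|Y]$ has only finitely many divisors. In particular, it is nonzero and $Y$ is not a solenoid. This proves (1).

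In (2) we are left with $Y\cong W$ and $\operatorname{rng}h_j\to Y$. Let $w$ parametrize the ray of $Y$, and let $\theta\colon[0,\infty)\to\mathbb R$ be a lift of $Gw$. Being essential on $Y$, the map $G$ has nonzero degree on the circle of $Y$. By symmetry we may thus suppose that $\theta(t)\to+\infty$. Fix $T$ with $\theta(T)>\theta(0)+2$.

Let $\xi\colon Q\to[0,\infty]$ be a map with $\xi w(t)=t$. For large $j$, every $y\in\operatorname{rng}h_j$ with $\xi(y)\le T$ satisfies $\|G(y)-Gw\xi(y)\|<1/4$. For large $j$ there is also $x\in Z_{\alpha_j}$ with $h_j(x)$ so close to $w(0)$ that $\xi h_j(x)<T$ and $\theta\xi h_j(x)<\theta(0)+1$.

The solenoid contains a path $(x_t)_{t\ge0}$ from $x$ with $f_{\alpha_j}(x_t)=f_{\alpha_j}(x)-t$. Put $\phi(t)=\xi h_j(x_t)$. As long as $\phi$ stays in $[0,T]$, continuity gives
$$|\theta\phi(t)-\theta\phi(0)+t|<1 .$$
Since $\theta$ is bounded below, $\phi$ must reach $T$. At that moment $\theta(T)<\theta(0)+2$, a contradiction. ∎

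**Remark 3.4.** The same construction shows that $\mathcal S\cup\{\mathbb T\oplus1\}$ is compactifiable. So the connected members of a compactifiable class need not form a compactifiable class (cf. [1, Question 4.8]).

## 4 Compactifiability in dimension zero

We now show that no such examples consist of zero-dimensional compacta. The following compactness criterion will be used again in Section 5.

**Lemma 4.1.** Let $T\subseteq\omega^{<\omega}$ be a tree. Assign a finite family $\mathcal E_s\subseteq\mathcal K(Q)$ to every node $s$, and a set $Y_\beta\in\mathcal K(Q)$ to every infinite branch $\beta$. Put $\mathcal G_s=\bigcup_{t\ge s}\mathcal E_t\cup\{Y_\beta:\beta\supseteq s\}$. Suppose that $\operatorname{diam}\mathcal G_s\to0$ along every infinite branch, and that every neighborhood of $\mathcal E_s$ contains $\mathcal G_t$ for all but finitely many successors $t$ of $s$. Then $\mathcal G_\emptyset$ is compact.

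*Proof.* Given a sequence in $\mathcal G_\emptyset$, consider the subtree of those $s$ for which $\mathcal G_s$ contains infinitely many terms. If it has an infinite branch $\beta$, then $Y_\beta$ is a cluster point. Otherwise it has a terminal node $s$, and there is a cluster point in $\mathcal E_s$. ∎

**Theorem 4.2.** Every Polishable class of zero-dimensional compacta is strongly compactifiable.

*Proof.* We view $2^\omega$ as a subset of $Q$, and we count cardinalities in $\omega+1$. Let $\mathcal N$ consist of the nonempty closed sets $Z\subseteq2^\omega$ that meet both halves of a cylinder $[\sigma]$ whenever $|Z\cap[\sigma]|\ge2$. This family is closed. It contains a copy of every nonempty zero-dimensional compactum: enumerate the clopen sets, and keep splitting each nondegenerate piece by the first clopen set that divides it. By Proposition 2.1, the copies in $\mathcal N$ of members of our class form an analytic family $\mathcal F$. We may write $\mathcal F=\{Z_\alpha:\alpha\in\omega^\omega\}$ with $\alpha\mapsto Z_\alpha$ continuous.

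For $Z\in\mathcal N$ we have $|Z\cap[\sigma]|\ge k$ if and only if $Z$ meets at least $k$ subcylinders of $[\sigma]$ of length $|\sigma|+k$. Hence $Z\mapsto|Z\cap[\sigma]|\in\omega+1$ is continuous on $\mathcal N$.

*Claim.* For every $\varepsilon>0$ there is a finite family $\mathcal E\subseteq\mathcal F$ with the following property. For every $\eta>0$ there are finitely many embeddings $h\colon2^\omega\to2^\omega$ with $d(h,\mathrm{id})<\varepsilon$ such that each $Z\in\mathcal F$ is carried by one of them to within $\eta$ of a member of $\mathcal E$.

Take $n$ such that cylinders of length $n$ have diameter less than $\varepsilon$. Write $E\preceq Z$ if $E$ and $Z$ meet the same cylinders $[\sigma]$ of length $n$ and $|E\cap[\sigma]|\le|Z\cap[\sigma]|$ for each of them. By Dickson's lemma, finite powers of $\omega+1$ are well-quasi-ordered. So there is a finite $\mathcal E\subseteq\mathcal F$ such that every $Z\in\mathcal F$ lies above some $E\in\mathcal E$. By continuity the same holds for every $Z\in\overline{\mathcal F}$.

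Let $E\preceq Z$. Cover a nonempty set $E\cap[\sigma]$ by disjoint subcylinders of $[\sigma]$ of diameter less than $\eta$, each meeting $E$. Partition $[\sigma]$ into equally many clopen sets, each meeting $Z$, and let $h$ map them homeomorphically onto these subcylinders. On the cylinders $[\sigma]$ missing $E$, let $h$ be the identity. Then $h$ works for a neighborhood of $Z$, and the compactness of $\overline{\mathcal F}$ proves the claim.

We build a countably splitting tree. A node $s$ of length $n$ carries a nonempty closed set $A_s\subseteq\omega^\omega$ whose members agree on the first $n$ coordinates, an embedding $e_s\colon2^\omega\to2^\omega$, and a number $r_s>0$ such that
$$d(x,y)\ge2^{-n}\implies d(e_sx,e_sy)>2r_s .$$
We start with $A_\emptyset=\omega^\omega$ and $e_\emptyset=\mathrm{id}$.

Given $s$, choose $\varepsilon$ such that $d(h,\mathrm{id})<\varepsilon$ implies $d(e_sh,e_s)<r_s/2$, and take $\mathcal E$ from the claim. For every $k$, the claim lets us write $\{\alpha\in A_s:\alpha(n)=k\}$ as a finite union of nonempty closed sets $A_t$, with embeddings $e_t=e_sh_t$ and sets $E_t\in\{e_s[E]:E\in\mathcal E\}$, so that
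$$d(e_t,e_s)<r_s/2,\qquad d_H(e_t[Z_\alpha],E_t)\le\rho_t:=2^{-k-1}r_s\quad\text{for }\alpha\in A_t .$$
These indices $t$, for all $k$, are the successors of $s$. Choose sufficiently small $r_t\le\rho_t$, and let $\mathcal E_s$ be the finite family of all the sets $E_t$.

Along an infinite branch $\beta$, the sets $A_s$ shrink to a point $\alpha$, and the maps $e_s$ converge to a map $e$ with $d(e,e_s)\le r_s$. So $e$ is an embedding, and we put $Y_\beta=e[Z_\alpha]$. Every $\alpha$ arises from some branch, so $\mathcal G_\emptyset$ is equivalent to $\mathcal F$. Every member of $\mathcal G_t$ is within $3\rho_t$ of $E_t$, so $\mathcal G_\emptyset$ is compact by Lemma 4.1. ∎

## 5 Compact families of spirals

In this section we prove the positive results on spirals. From now on $X\subseteq Q$ is a nondegenerate continuum, and $\mathrm{Sp}(X)$ is the class of all spirals over $X$.

Let $\gamma\colon[0,\infty)\to Q$ be a map whose set of limit points at infinity is $X$. The closure $S(\gamma)$ of $\{(\gamma(t),1/(1+t)):t\ge0\}$ is a spiral over $X$. Every spiral over $X$ has this form, since the inclusion $X\to Q$ extends over it. The homeomorphism type of $S(\gamma)$ is not changed by reparametrizing $\gamma$, removing an initial segment, or making a perturbation that tends to zero (cf. [12]). For paths $\gamma_n$ with $d(\gamma_n(1),\gamma_{n+1}(0))\to0$, we denote by $\gamma_0*\gamma_1*\cdots$ their concatenation with the gaps filled by segments.

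An *$\eta$-map* is a map with fibers of diameter less than $\eta$. An *$\eta$-approximation* of $X$ by a graph $G$ consists of a surjection $a\colon X\to G$ and a map $b\colon G\to Q$ with $d(ba,\mathrm{id})<\eta$. Then $a$ is a $2\eta$-map. Conversely, a partition of unity provides such a map $b$ for every $\eta$-map onto $G$. The inequality persists for an extension of $a$ to a neighborhood of $X$. "Fine" means that $\eta$ is small. We count points as arc-like.

**Definition 5.1.** Let $0<\varepsilon<1/2$. An essential map $f\colon X\to\mathbb T$ is *$\varepsilon$-straight* if for every $\eta>0$ there are an $\eta$-map $a\colon X\to\mathbb T$ and an integer $k\ge1$ with $\|f-ka\|<\varepsilon$. The continuum $X$ is *nearly solenoidal* if it has an $\varepsilon$-straight map for every $\varepsilon$.

Here $[f]=k[a]$, so $a$ is onto. Thus nearly solenoidal continua are circle-like. The circle, the solenoids and the Warsaw circle are examples.

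**Observation 5.2.** If $X$ is nearly solenoidal, then for every $\varepsilon$, each element of $H^1(X)$ is a multiple of the class of an $\varepsilon$-straight map.

*Proof.* Let $F$ be $\varepsilon$-straight. Any fixed class is a multiple of $[a]$ for every sufficiently fine map $a$ onto $\mathbb T$. So $F=lf$ for some $l\geq1$ and some $f$ such that the given element is a multiple of $[f]$. Let $F=ka+\rho$, where $a$ is fine and $\rho$ is real-valued with $|\rho|<\varepsilon$. Then $[f]=k'[a]$ and $k=lk'$. The map $f-k'a-\rho/l$ is constant, and the constant can be absorbed in $a$. So $f$ is $\varepsilon$-straight. ∎

**Lemma 5.3.** Let $\mathcal X\subseteq\mathcal K(Q)$ be a compact family of copies of $X$, let $P_n$ be finite sets of paths in $Q$, and let $r_n\to0$. Call a sequence of paths $(\gamma_n)$ *admissible* if for some $X'\in\mathcal X$ and all $n$
$$d_H(\operatorname{rng}\gamma_n,X')\le r_n,\qquad d(\gamma_n(1),\gamma_{n+1}(0))\le r_n .$$
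Some strongly compactifiable subclass of $\mathrm{Sp}(X)$ contains $S(\gamma_0*\gamma_1*\cdots)$ for every admissible sequence of the form $\gamma_n=p_n\phi_n$, where $p_n\in P_n$ and $\phi_n\colon[0,1]\to[0,1]$.

*Proof.* Fix a sufficiently fine grid in $[0,1]$ for each $n$. After enlarging $r_n$, we may suppose that $\phi_n$ is a walk, i.e. that it moves piecewise linearly between neighboring grid points.

We claim that every walk is $\psi\chi$, where $\chi\colon[0,1]\to[0,1]$ fixes $0$ and $1$, and $\psi$ belongs to a finite set depending only on the grid. By cutting the walk at a maximum and reversing the second part, we may suppose that it ends at its maximum. List the grid points in the order of their first visits, and append the maximum unless it is already last. This gives $v_0,\dots,v_l$. Let $\psi$ run linearly from each $v_{i-1}$ to $v_i$. By induction, the longest monotone piece of $\psi$ ending at $v_i$ covers $v_0,\dots,v_i$. So the part of the walk between $v_{i-1}$ and $v_i$ lifts to that piece, and any remaining part lifts to the last piece. These lifts together form $\chi$.

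Enlarging $P_n$ and $r_n$, we may therefore suppose that each $\phi_n$ belongs to a countable dense set $\{\chi_k:k\in\omega\}$ of maps fixing $0$ and $1$. Then $(\gamma_n)$ is admissible if and only if $(p_n)$ is. The admissible sequences form a compact set $P\subseteq\prod_nP_n$.

Put $\chi_\omega=\mathrm{id}$ and $2^{-\omega}=0$. For $(p,k)\in P\times(\omega+1)^\omega$ consider the arcs
$$t\mapsto\Big(p_n\chi_{k_n}(t),\ \frac1{2n+1+\chi_{k_n}(t)},\ 2^{-n}2^{-k_n}(e^{2\pi it}-1)\Big)\in Q\times[0,1]\times\mathbb C .$$
Join consecutive arcs by segments and take the closure. The result is a copy of $S(p_0\chi_{k_0}*p_1\chi_{k_1}*\cdots)$. It depends continuously on $(p,k)$: each arc does, as a set, and the part beyond the $n$-th arc is uniformly close to $\operatorname{rng}p_n\times\{(0,0)\}$ for large $n$. ∎

**Proposition 5.4.** If $X$ is arc-like, then $\mathrm{Sp}(X)$ is strongly compactifiable.

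*Proof.* There are neighborhoods $U_n\subseteq N_{2^{-n}}(X)$ of $X$, maps $a_n\colon U_n\to[0,1]$ and paths $p_n$ with $d(p_na_n,\mathrm{id})<2^{-n}$. Given $S(\gamma)$, cut a tail of $\gamma$ into consecutive paths $\sigma_n$ in $U_n$ with $X\subseteq N_{2^{-n}}(\operatorname{rng}\sigma_n)$. Apply Lemma 5.3 to $\gamma_n=p_na_n\sigma_n$, with $\mathcal X=\{X\}$, $P_n=\{p_n\}$ and $r_n=2^{1-n}$. ∎

**Lemma 5.5.** Let $\mathcal X\subseteq\mathcal K(Q)$ be a compact family of continua whose proper subcontinua are arc-like, and let $r,\varepsilon>0$. There are $\delta>0$ and a finite set $P$ of paths with the following property. If $X'\in\mathcal X$ and $K\subseteq N_\delta(X')$ is a continuum with $d_H(K,X')\ge r$, then $d(pa,\mathrm{id}_K)<\varepsilon$ for some $p\in P$ and $a\colon K\to[0,1]$.

*Proof.* The continua $K$ with $K\subseteq X'$ and $d_H(K,X')\ge r$ for some $X'\in\mathcal X$ form a compact family. Each of them is arc-like, so one pair $p,a$ works on its neighborhood. Take a finite subcover. By compactness, it also covers all the continua in question when $\delta$ is small. ∎

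**Proposition 5.6.** If $X$ is nearly solenoidal, then $\mathrm{Sp}(X)$ is strongly compactifiable.

*Proof.* By [9], the circle-like continuum $X$ is an inverse limit of circles, with projections $\pi_n=u_n\pi_{n+1}$. Since $H^1(X)\ne0$, we may suppose that all $\pi_n$ are essential. The proper subcontinua of $X$ are arc-like. We construct a compact family of copies of $X$ in which any given ray can be made to converge arbitrarily fast.

*The remainders.* For $s\in\omega^{<\omega}$ of length $n$ we define a root $a_s$ of $\pi_n$, say $l_sa_s=\pi_n$, an embedding $b_s\colon\mathbb T\to Q$, and $r_s>0$ such that
$$\|\pi_mx-\pi_my\|\ge2^{-n}\text{ for some }m<n\implies d(b_sa_sx,b_sa_sy)>2r_s. \tag{1}$$
We start with $a_\emptyset=\pi_0$, $\operatorname{diam}b_\emptyset[\mathbb T]=1$ and $r_\emptyset=1/100$.

Given $s$, choose $\varepsilon$ such that $b_s$ sends $\varepsilon$-close points to $r_s/8$-close points. By Observation 5.2, $[a_s]$ is a multiple of $[f]$ for some $\varepsilon$-straight $f$. Take an embedding $j\colon X\to Q$ with $d(j,b_sf)<r_s/8$, and put $E_s=j[X]$.

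Let $t=s^\frown i$ and $\rho_t=2^{-i}r_s/8$. Choose $a$ and $k$ with $\|f-ka\|<\varepsilon$, where $a$ is so fine that $d(ba,j)<\rho_t$ for some $b\colon\mathbb T\to Q$. Since $a$ is onto, $d(b(z),b_s(kz))<3r_s/8$ for all $z$.

As $k$ divides $[a_s]$, we have $a_s=ka'$ for some $a'$. The map $(a',\pi_{n+1})$ sends $X$ into a component of $\{(x,y)\in\mathbb T^2:l_skx=u_n(y)\}$, which is a circle covering the second coordinate. This gives a root $a_t$ of $\pi_{n+1}$ and a surjection $v\colon\mathbb T\to\mathbb T$ with
$$a_s=kva_t,\qquad l_skv(z)=u_n(l_tz).$$
Let $b_t$ be an embedding within $\rho_t$ of $bv$, and choose $r_t\le\rho_t$ satisfying (1). Then
$$d(b_t(z),b_s(kv(z)))<r_s/2,\qquad d_H(b_t[\mathbb T],E_s)<2\rho_t. \tag{2}$$

Along $\alpha\in\omega^\omega$ the maps $b_sa_s$ converge to a map $e_\alpha$ with $d(e_\alpha,b_sa_s)<r_s$. It is an embedding by (1). Apply Lemma 4.1 with $\mathcal E_s=\{E_s\}$ and $Y_\alpha=e_\alpha[X]$. All members of $\mathcal G_t$ are within $4\rho_t$ of $E_s$, so $\mathcal X=\mathcal G_\emptyset$ is a compact family of copies of $X$.

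*The ray.* Let $Z=X\cup[0,\infty)$ be a spiral and put $Z_n=X\cup[n,\infty)$. For a suitable parametrization of the ray, the maps $\pi_n$ have extensions $\Pi_n\colon Z_n\to\mathbb T$ with $\Pi_n=u_n\Pi_{n+1}$ on $Z_{n+1}$. To see this, extend $\pi_n$ to a map $\pi'_n$ on a neighborhood of $X$, and write $u_{m,n}=u_m\cdots u_{n-1}$. If the integers are placed sufficiently far along the ray, small changes of the paths $\pi_n'|[n,n+1]$ give paths $\theta_n$ with
$$\theta_n(n+1)=u_n\theta_{n+1}(n+1),\qquad\|u_{m,n}\theta_n-\pi_m'\|<2^{-n}\quad\text{for }m\le n .$$
Put $\Pi_m=u_{m,n}\theta_n$ on $[n,n+1]$.

Each $a_s$ extends to an $l_s$-th root $A_s$ of $\Pi_n$, first near $X$ and then by path lifting. Since $Z_{n+1}$ is connected, $A_s=kvA_t$ holds on it. So by (2), $d(b_tA_t,b_sA_s)<r_s/2$ on $Z_{n+1}$.

For $\alpha\in\omega^\omega$ let $\gamma_n$ be the restriction of $b_{\alpha|n}A_{\alpha|n}$ to $[n,n+1]$, and let $\gamma=\gamma_1*\gamma_2*\cdots$. The function equal to $e_\alpha$ on $X$ and to $\gamma_m$ on each $[m,m+1)$ is within $r_{\alpha|n}$ of $b_{\alpha|n}A_{\alpha|n}$ on $Z_n$. It is thus continuous at the points of $X$. Hence the limit set of $\gamma$ is $X'=e_\alpha[X]$, and $S(\gamma)\cong Z$. Moreover, the $n$-th *stage* of $\gamma$, i.e. $\gamma_n$ with the following segment, lies within $2^{-\alpha(n-1)}$ of $X'$.

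*The choice of $\alpha$.* Let $\delta_m$ and $P_m$ be given by Lemma 5.5 for $\mathcal X$ and $r=\varepsilon=2^{-m-3}$. We take $\delta_m$ decreasing and less than $2^{-m-3}$. Cut $\gamma$ into paths $\sigma_0,\sigma_1,\dots$, ending $\sigma_m$ at the first moment when every point of $X'$ has distance at most $2^{-m-3}$ from its range.

Each $\sigma_m$ has diameter greater than $1/2$. On the other hand, $\gamma$ follows within $1/100$ the path $b_\emptyset A_\emptyset$, which does not depend on $\alpha$. By uniform continuity there are numbers $M_n$, independent of $\alpha$, such that only the paths $\sigma_m$ with $m\le M_n$ meet the $n$-th stage.

Choose $\alpha$ with $2^{-\alpha(n-1)}<\delta_{M_n}$ for all $n\ge1$. Then $\operatorname{rng}\sigma_m$ lies in $N_{\delta_m}(X')$ and has Hausdorff distance exactly $2^{-m-3}$ from $X'$. So $\sigma_m$ is within $2^{-m-3}$ of a path $p_m\phi_m$ with $p_m\in P_m$. Since $\mathcal X$ and $P_m$ do not depend on $Z$, Lemma 5.3 with $r_m=2^{-m}$ finishes the proof. ∎

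## 6 Spirals and traces

In the last section we prove the converse. We first extract two necessary conditions from Lemma 3.2, and then identify the continua that satisfy them.

**Definition 6.1.** A *$\delta$-chain* is a sequence $(x_i)$ in $Q$, indexed by an interval of integers, with $d(x_i,x_{i+1})<\delta$. Given a map $g\colon R\to Q$, an *$\varepsilon$-trace* of the chain in $R$ is a sequence of nonempty continua $C_i\subseteq R$ with $C_i\cap C_{i+1}\ne\emptyset$ and $g[C_i]\subseteq\overline B(x_i,\varepsilon)$.

The continuum $X$ is *traceable* if for every $\varepsilon>0$ there are $\delta>0$ and a map $g\colon X\to N_\varepsilon(X)$ such that every $\delta$-chain in $X$ has an $\varepsilon$-trace in $X$.

For compact $R$ the traces of a chain form a compact set. So an infinite chain has a trace whenever its finite parts do.

**Lemma 6.2.** Let $K\subseteq Q$ be a continuum, and let $V\subseteq K$ be finite with $K\subseteq N_{\delta/2}(V)$. Let $q\colon[0,\infty)\to Q$ be a map with no tail inside a closed $\varepsilon$-ball. Suppose that for some $v_0\in V$ and $T<\infty$, every finite $\delta$-chain in $V$ starting at $v_0$ has an $\varepsilon$-trace in $[0,\infty)$ whose first term meets $[0,T]$. Then $d(qa,\mathrm{id}_K)<\varepsilon+\delta$ for some map $a\colon K\to[0,\infty)$.

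*Proof.* Any two points of $V$ are joined by a $\delta$-chain in $V$, so every finite $\delta$-chain $u$ in $V$ has a trace. Let $m(u)$ be the infimum of the union of the first terms of its traces. Let $s(v)\in[0,\infty]$ be the supremum of $m(u)$ over the chains starting at $v$. If $s(v)$ is finite, then $q(s(v))\in\overline B(v,\varepsilon)$.

Suppose that $d(v,v')<\delta$ and $s(v')<t<s(v)$. Choose $u$ starting at $v$ with $m(u)>t$. The chain $v'u$ has a trace whose first term contains a point below $t$, while its second term lies above $t$. So the first term contains $t$, and $q(t)\in\overline B(v',\varepsilon)$.

Since $s(v_0)\le T$, the assumption on tails now shows that $s$ is finite everywhere. Put $a=\sum_vs(v)\psi_v$, where $(\psi_v)$ is a partition of unity subordinate to the balls $B(v,\delta/2)$. Then $s(v')\le a(x)\le s(v)$ for some $v,v'$ within $\delta/2$ of $x$. So $qa(x)$ is within $\varepsilon$ of $v$ or of $v'$. ∎

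**Proposition 6.3.** Suppose that $X$ is not arc-like.

1. If $\mathrm{Sp}(X)$ is compactifiable, then $X$ is traceable.
2. If $\mathrm{Sp}(X)$ is strongly compactifiable, then all proper subcontinua of $X$ are arc-like.

*Proof.* In (1) put $K=X$. In (2) suppose that $K\subsetneq X$ is a continuum that is not arc-like, and fix $x_1\in X\setminus K$. Fix $x_0\in K$. Let $\varepsilon<1/4$ be so small that $K$, and hence $X$, has no $12\varepsilon$-map into $\mathbb R$. In (2) we also require $d(x_1,K)>4\varepsilon$.

Put $\delta_k=2^{-k}\varepsilon$. Choose finite sets $V_k\subseteq X$ containing $x_0$ (and $x_1$) with $X\subseteq N_{\delta_k/3}(V_k)$ and $K\subseteq N_{\delta_k/3}(V_k\cap K)$. Let $c_k$ be an infinite $\delta_k$-chain in $V_k\cap K$ that starts at $x_0$ and contains every finite $\delta_k$-chain in $V_k\cap K$ as a block. Let $\gamma_{k,i}$ be a polygonal loop at $x_0$ along a $\delta_k$-chain in $V_k$ that begins with the first $i$ terms of $c_k$ and contains all $\delta_k$-chains in $V_k$ with at most $i+1$ terms.

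Let $Z_\alpha=S(\gamma)\subseteq Q\times[0,1]$, where $\gamma$ rests at $x_0$ during $[0,1]$ and then follows $\gamma_{0,\alpha(0)}*\gamma_{1,\alpha(1)}*\cdots$. Apply Lemma 3.2 to the inclusions into the Hilbert cube $Q\times[0,1]$ with the maximum metric, and write the resulting map as $(g,\lambda)$. The spiral $Y$ has a remainder $X'\cong X$ and a ray parametrized by $p$. Put $\delta=\delta_k$ and $V=V_k$.

We have $g[Y]\subseteq N_{2\varepsilon}(X)$. Taking limits of the $h_j$-images of the edges, we see that every finite $\delta$-chain in $V$ has a $2\varepsilon$-trace in $Y$. Below, "trace" means $2\varepsilon$-trace.

We claim that $\operatorname{diam}g[X']>4\varepsilon$. Otherwise $\operatorname{diam}g[X'\cup p[T,\infty)]<5\varepsilon$ for some $T$. Take $\xi\colon Q\to[0,T]$ with $\xi p(t)=\min(t,T)$. Then $d(gp\xi,g)<5\varepsilon$ near $Y$, so $\xi h_j$ is a $12\varepsilon$-map on $X$ for large $j$, a contradiction.

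Hence no tail of $gp$ lies in a closed $2\varepsilon$-ball. A subcontinuum of $Y$ meeting both $X'$ and the ray contains $X'$, so every trace lies entirely in $X'$ or entirely in the ray. Note that the conclusion of Lemma 6.2 for $q=gp$ would give a $6\varepsilon$-map, so it is false both for $K$ and for $X$.

(1) Let $u$ be a finite $\delta$-chain in $V$ starting at $v$. By Lemma 6.2, for every $T$ there is a chain $w$ starting at $v$ with no trace whose first term meets $p[0,T]$. Join the reverse of $w$ to $u$ at their common term $v$, and take a trace. This gives a trace of $u$ whose first term misses $p[0,T]$. Letting $T\to\infty$, we obtain a trace of $u$ in $X'$. Every $\delta/3$-chain in $X$ is termwise $\delta/3$-close to a $\delta$-chain in $V$, so it has a $3\varepsilon$-trace in $X'\cong X$. Thus $X$ is traceable.

(2) Now $\operatorname{rng}h_j\to Y$. Along a subsequence, the images of $\{x_0\}\times[1/2,1]$ and of $Z_{\alpha_j}\cap(Q\times[0,1/2])$ converge to intersecting continua $A$ and $B$ with $A\cup B=Y$. We may also suppose that $h_j(x_0,1)\to y_0\in A$. Comparing the values of $\lambda$ shows that $y_0\notin B$.

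Since $g[A]\subseteq\overline B(x_0,\varepsilon)$, the set $A$ lies in $X'$ or in the ray. In the first case $B$ meets $X'$ without containing it, so $B\subseteq X'$, which contradicts $A\cup B=Y$. So $A$ lies in the ray.

The rays of the spirals $Z_{\alpha_j}$ begin with one fixed finite chain, followed by longer and longer initial parts of $c_k$. In the limit, $c_k$ therefore has a trace in the ray of $Y$. By Lemma 6.2 for $K$, this trace is unbounded, so it covers some $p[T,\infty)$. Thus $g$ maps $X'\cup p[T,\infty)$ to within $2\varepsilon$ of $K$. It follows that every trace of a chain starting at $x_1$ begins in $p[0,T]$. This contradicts Lemma 6.2 for $X$. ∎

We use the following theorem of Fugate [5] and Ingram [7]: *a decomposable continuum whose proper subcontinua are all arc-like is arc-like or circle-like.* Also note that for small $\varepsilon$, the terms of a trace in a traceable continuum are proper subcontinua, because $\operatorname{diam}g[X]\ge\operatorname{diam}X-2\varepsilon$. If $X$ is indecomposable, so are their finite connected unions.

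**Proposition 6.4.** Let $X$ be traceable and not tree-like, and let all its proper subcontinua be arc-like. Then $X$ is nearly solenoidal.

*Proof.* *Step 1: $X$ has arbitrarily fine approximations by graphs with exactly one cycle.* By the theorem just quoted, we may suppose that $X$ is indecomposable. The components of proper closed subsets of $X$ are arc-like, so $\dim X=1$. Let $F\colon X\to H$ be a fine map onto a graph, extended to a neighborhood of $X$.

Take $\varepsilon$ such that the $F$-images of $3\varepsilon$-balls centered in $X$ are small compared with the cycles of $H$. Take $\delta\le\varepsilon$ and $g$ from traceability. Along a trace, $Fg$ lifts term by term to the universal cover $\tilde H$. It stays close to a lift of the $F$-image of the corresponding polygonal path.

Let $\Gamma$ be the image of $\pi_1(N_{\delta/4}(X))$ in $\pi_1(H)$, and let $u,v\in\Gamma$ be nontrivial. They are represented by closed $\delta$-chains $w_u,w_v$. They act on the tree $\tilde H$ by translations along axes with ends $u^\pm$ and $v^\pm$.

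Consider a trace of $\cdots w_uw_u\cdots$. The map $Fg$ has no lift on the closure of its union, as such a lift would be unbounded. So this closure is not arc-like, and it equals $X$. By periodicity and compactness, such traces pass through every point of $X$.

Take a trace of $\cdots w_uw_uw_vw_v\cdots$ and a trace of $\cdots w_uw_u\cdots$ through a common point. Finite connected unions of their terms are arc-like, so $Fg$ lifts coherently on them. The four halves tend to the ends $u^-$, $v^+$, $\sigma u^-$, $\sigma u^+$ for some $\sigma\in\pi_1(H)$.

If three of these ends were distinct, long initial parts of the halves would be three continua with a common point, none covered by the other two. This is impossible in an interval, and hence in an arc-like continuum. So $u^-,v^+\in\{\sigma u^-,\sigma u^+\}$. Axes with a common end coincide, so $u$ and $v$ have the same axis. Therefore $\Gamma$ is cyclic, and $F$ lifts to the graph $\tilde H/\Gamma$, which has at most one cycle.

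Since $X$ is not tree-like, this lift is essential when $F$ is fine. This proves the statement and shows that $H^1(X)\ne0$. Any finitely many classes come from one fine approximation, so $H^1(X)$ has rank one. Thus it is cyclic, or each of its elements has arbitrarily large divisors.

*Step 2: bounded backtracking.* Take an essential map $F\colon X\to\mathbb T$, and choose $\varepsilon,\delta,g$ as above, with $\varepsilon$ as small as we wish. Some closed $\delta$-chain has positive winding number under $F$. Call the traces of its periodic repetition, and their shifts, *lines*. As in Step 1, a line passes through every point.

Let $f$ be an $l$-th root of $Fg$. Along a line $(C_i)$ it has consecutive real lifts $f_i$ with
$$|f_i(x)-f_j(y)-c(i-j)|\le M\qquad(x\in C_i,\ y\in C_j).$$
Here $c=c_0/l$ and $M=M_0/l$, where $c_0,M_0>0$ depend neither on the line nor on $l$.

Extend $f$ to a neighborhood of $X$, and let $(a,b)$ be any sufficiently fine approximation by a graph $G$ with one cycle. Then $fba$ is within $M/2$ of $f$ and homotopic to it. The universal cover $\tilde G$ is a copy of $\mathbb R$, the *spine*, with finite trees, the *hairs*, attached. Let $\varphi\colon\tilde G\to\mathbb R$ be a lift of $fb$, and orient the spine so that $\varphi\to+\infty$.

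The $a$-image of a line lifts to a sequence of continua running from one end of $\tilde G$ to the other. Along it, $\varphi$ never drops by more than $2M$. Such sequences pass through every point. They cover the spine, and they meet the root of a hair both before and after visiting the hair. Therefore:

(∗) Along the spine $\varphi$ drops by at most $2M$. On every hair $\varphi$ is within $2M$ of its value at the root.

We also note the following. Let $G=\mathbb T$, so that $\varphi(x+1)=\varphi(x)+k$, and suppose that $\varphi$ drops by at most $D>0$. Then $\varphi$ is within $D$ of its running maximum, and so within $2D$ of a homeomorphism satisfying the same identity. If the approximation is fine, reparametrizing $G$ gives $\|f-ka\|<3D$. It thus suffices to show that $X$ is circle-like and that, for suitable essential maps $f$, the drops in all fine approximations are arbitrarily small.

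*Step 3: $H^1(X)$ is cyclic.* Take $l=1$. The degree of $fb$ divides $[f]$, so it is bounded. By (∗), the oscillation of $\varphi$ on a fundamental interval of the spine with its hairs is bounded independently of the approximation. So there is $N$ such that the $a$-image of every block $C_0\cup\dots\cup C_N$ of a line contains the cycle of $G$.

As $a$ can be arbitrarily fine, any two blocks intersect. An indecomposable $X$ would then have only one composant. Hence $X$ is decomposable, and so circle-like. Taking $G=\mathbb T$, we see that a single block covers $X$.

Let $n\ge3$. For small $\varepsilon$ there are $z_1,\dots,z_n\in X$ whose $g$-images are pairwise more than $4\varepsilon$ apart. Let $K_i$ be the union of those terms of the block that contain $z_i$. The sets $K_i$ are disjoint continua with $z_i\in\operatorname{int}K_i$.

Now choose a new surjection $f\colon X\to\mathbb T$, so fine that $[f]$ generates $H^1(X)$, the sets $f[K_i]$ are disjoint, and $f^{-1}(f(z_i))\subseteq\operatorname{int}K_i$. After renumbering and reparametrizing, $f(z_i)=i/n$.

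For a fine approximation $(a,b)$ by a circle, $fb$ has degree $\pm1$. It attains $i/n$ only on the arc $a[K_i]$, and it maps this arc into $((i-1)/n,(i+1)/n)$. So its lift $\varphi$ stays below $(i+1)/n$ between any two points where it equals $i/n$, for every $i\in\mathbb Z$. Hence $\varphi$ drops by at most $2/n$, as required.

*Step 4: $H^1(X)$ is not cyclic.* Now $M$ can be arbitrarily small, so it remains to prove that $X$ is circle-like. Fix $f$ with $M<1/100$.

If $\varphi$ oscillates by at most $1/2$ on a lift of a subtree $T\subseteq G$, then $b[T]$ stays at a fixed distance from some point of $X$, because $f$ is onto. So for every $\tau>0$, Lemma 5.5 gives $\eta(\tau)\le\tau$ with the following property. In an $\eta(\tau)$-approximation, every such $T$ has a map $\xi$ onto an interval $J$ and a map $p\colon J\to Q$ with $d(p\xi,b)<\tau$.

Suppose that $T$ is attached to the rest of $G$ at two points with different $\xi$-values. Then we can *flatten* $T$: replace it by $J$ via $\xi$, and change $p$ by less than $\tau$ to match $b$ at the two points. Flattening nonoverlapping subtrees gives a $3\tau$-approximation with one cycle.

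Let $\tau$ be small and put $\tau'=\eta(\tau)/3$. Start with an $\eta(\tau')$-approximation. Let $v_i$ be the first point of the spine with $\varphi(v_i)=i/4$. These points cut $G$ into trees, on which $\varphi$ oscillates by less than $1/2$ by (∗). Flatten all of them. We obtain an $\eta(\tau)$-approximation in which hairs are rooted only at the points $v_i$, and still $\varphi(v_i)=i/4$.

In this approximation choose, periodically, points $w_i$ of the spine between $v_i$ and $v_{i+1}$ with $\varphi(w_i)=i/4+1/8$. Let $H_i$ be the union of $\{v_i\}$ and the hairs at $v_i$. Take $\xi$ and $p$ for the tree $[w_{i-1},w_i]\cup H_i$.

By (∗), the values of $fb$ on $H_i\cup[v_i,w_i]$ differ from $fb(w_{i-1})$ by more than $1/10$. As $\tau$ is small, $\xi$ does not attain $\xi(w_{i-1})$ on that set. Symmetrically, it does not attain $\xi(w_i)$ on $[w_{i-1},v_i]\cup H_i$. Hence $\xi[H_i]$ lies strictly between $\xi(w_{i-1})$ and $\xi(w_i)$.

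Follow the spine from $v_i$ backward until $\xi$ first equals $\xi(w_{i-1})$, and forward until it first equals $\xi(w_i)$. Together with $H_i$ this gives a tree whose attaching points go to the two ends of its $\xi$-image. Flattening these trees yields a $3\tau$-approximation by a circle. ∎

Following Davis [4], $X$ has *symmetric span zero* if every subcontinuum of $X\times X$ that is invariant under exchanging the coordinates meets the diagonal.

**Definition 6.5.** A continuum is *exceptional* if it is indecomposable, tree-like, of symmetric span zero and not arc-like, while all its proper subcontinua are arc-like.

Such continua are hard to construct; compare Hoehn's counterexample [6] to Lelek's problem on span zero.

**Proposition 6.6.** Let $X$ be traceable, tree-like and not arc-like, and let all its proper subcontinua be arc-like. Then $X$ is exceptional.

*Proof.* A circle-like continuum with $H^1=0$ is arc-like, so $X$ is indecomposable by the theorem of Fugate and Ingram.

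Suppose that $d(x,y)\ge r>0$ on a symmetric subcontinuum of $X\times X$. Take $\delta\le\varepsilon=r/10$ and $g$ from traceability. A fine chain in that subcontinuum from a point $(x,y)$ to $(y,x)$ gives a $\delta$-chain $(x_i)_{i\in\mathbb Z}$ in $X$, of some period $2m$, with $d(x_i,x_{i+m})\ge r$ for all $i$. Let $(C_i)$ be any of its traces.

We claim that $C_i\cap C_j\ne\emptyset$ implies $j-i<m^2$. Take a fine map of the arc-like continuum $C_i\cup\dots\cup C_j$ to $\mathbb R$, and let $I_n$ be the image of $C_n$. If $I_n$ meets $I_{n'}$, then $d(x_n,x_{n'})\le3\varepsilon$. So none of these intervals meets both $I_n$ and $I_{n+m}$. In particular, $I_n\cup I_{n+1}$ misses $I_{n+m}\cup I_{n+m+1}$, so the order of $I_n$ and $I_{n+m}$ does not depend on $n$.

Write $j=i'+lm$ with $i\le i'<i+m$. The interval $I_i\cup\dots\cup I_{i'}$ meets all the $l+1$ ordered intervals $I_{i'},I_{i'+m},\dots,I_j$, while each of its at most $m$ pieces meets at most one of them. So $l<m$, and the claim follows.

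Group the trace into consecutive blocks of $2m^2$ terms, with unions $D_n$. Then $D_n\cap D_{n+2}=\emptyset$. By periodicity and compactness of the set of traces, the distances between $D_n$ and $D_{n+2}$ are bounded away from zero. The same holds for their images $T_n$ under a fine map onto a tree.

Consecutive subtrees $T_n$ intersect. By the Helly property of subtrees and induction, $T_{n+2}$ misses $T_0\cup\dots\cup T_n$. So $T_1,T_3,\dots$ are disjoint continua with diameters bounded away from zero. This is impossible in a finite tree. ∎

Propositions 5.4, 5.6, 6.3, 6.4 and 6.6 together give the classification.

**Theorem 6.7.** For a nondegenerate continuum $X$ that is not exceptional, the following are equivalent.

1. $\mathrm{Sp}(X)$ is strongly compactifiable.
2. $\mathrm{Sp}(X)$ is compactifiable and all proper subcontinua of $X$ are arc-like.
3. $X$ is arc-like or nearly solenoidal.

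In particular, this decides Minc's question for all arc-like and all circle-like continua. For hereditarily indecomposable continua no exception is needed.

**Corollary 6.8.** Let $X$ be a nondegenerate hereditarily indecomposable continuum. Then $\mathrm{Sp}(X)$ is compactifiable if and only if $X$ is the pseudo-arc.

*Proof.* Intersecting subcontinua of $X$ are nested, so the union of a finite trace equals one of its terms. Only chains of diameter at most $4\varepsilon$ can therefore have $\varepsilon$-traces, and $X$ is not traceable. By Propositions 5.4 and 6.3, $\mathrm{Sp}(X)$ is compactifiable if and only if $X$ is arc-like. By Bing's theorem [3], this holds if and only if $X$ is the pseudo-arc. ∎

**Question 6.9.** Is there a traceable exceptional continuum? If not, Theorem 6.7 holds for all nondegenerate continua.
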